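\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\title{\bf Non-radiative motions and the decay of the flux for a partially reflecting mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radiation of a massless scalar field in $1+1$ dimensions from a moving $\delta$ barrier of strength $a$. The exact flux is written in terms of the proper acceleration and of averages over the chords of the past trajectory. With this form we solve the problem of non-radiative motions. For a class of trajectories that includes all those of bounded acceleration with an inertial remote past, the flux vanishes on both sides during some time interval, however short, only if the acceleration has always been constant. We also bound the late time flux from below. Unless the acceleration is constant, the flux cannot decay faster than $\tau^{-2}e^{-a\tau/2}$ if the final acceleration $\kappa$ is zero, or faster than $e^{-(a/2+|\kappa|)\tau}$ otherwise. These rates are attained for $|\kappa|<a/2$.
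\end{abstract}

\section{Introduction}\label{intro}

A mirror in non-uniform motion turns vacuum fluctuations into radiation. For a perfect mirror in two dimensions the effect is local in time. The fluxes to the right and to the left, measured in the instantaneous rest frame, are $\mp\dot\alpha/12\pi$, where $\alpha$ is the proper acceleration \cite{fulling}. Such a mirror stops radiating as soon as $\alpha$ becomes constant.

Partial reflectivity has been treated in several ways. One can assign a frequency dependent scattering matrix to the mirror \cite{jaekel,notes}, or expand in the motion or in the coupling \cite{barton,fosco,lin}. For a $\delta$ barrier, Nicolaevici \cite{nic} obtained the flux for arbitrary motions, as a double integral over the past trajectory. Further studies of this model, including its mass shift and its behaviour on trajectories that imitate gravitational collapse, can be found in Refs.~\cite{mass,nic2,haro}.

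Uniformly accelerated semitransparent mirrors are known to emit no flux \cite{nic,parentani,uniform}. The converse is harder, because the flux has memory. Ref.~\cite{nic} asks how a given past trajectory can be continued without radiation. It notes that this leads to a nonlinear integro-differential system, and treats only the case in which the integrands vanish identically. As far as we know the problem has remained open. (The zero energy trajectories recently found for perfect mirrors \cite{good} concern the integrated flux, which is a different question.) A related question is how fast the flux can die out. The memory is exponentially damped, but this does not exclude that a well chosen motion cancels it.

We answer both questions. The starting point is a form of the exact flux in which the recoil force is $a/4\pi$ times the difference between the present acceleration and a positive average of past accelerations (Theorem~\ref{Tflux}). For smooth trajectories it is equivalent to the result of Ref.~\cite{nic}; its advantage is that it makes positivity and convexity arguments available. We then prove that no non-radiative continuation exists, even for an arbitrarily short time, unless the whole past is uniformly accelerated (Theorem~\ref{Tsilent}). In particular, a mirror that was initially inertial and has once accelerated is never again silent on both sides during any time interval. This follows from a lower bound on the late time flux (Theorem~\ref{Ttail}).

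Section~\ref{field} recalls the quantum field and Sec.~\ref{radiation} gives the flux. Section~\ref{silent} contains the results on non-radiative motions and on the decay. In Sec.~\ref{charges} we compare them with the behaviour of extended charges. The technical estimates are in the Appendices.

We set $\hbar=c=1$, $u=t-x$, $v=t+x$ and $b=a/2$. A dot is a derivative with respect to the proper time $\tau$, and $C$ denotes positive constants independent of the time variables.

\section{The quantum field}\label{field}

Let $z(\tau)$ be the worldline and $\theta$ its rapidity, so that
\[
\dot u=e^{-\theta},\qquad \dot v=e^{\theta},\qquad \alpha=\dot\theta .
\]
We assume throughout that $\alpha$ is measurable and bounded on every half-line $(-\infty,\tau]$. Statements about $\alpha$ and the fluxes are meant up to sets of measure zero. Some results also require
\begin{equation}
|\theta(\tau)|\le C+\nu|\tau|\quad(\tau\le0),\qquad\mbox{for some }0\le\nu<b/2 .
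\label{past}
\end{equation}
This holds for the trajectories on which the field was quantized in Ref.~\cite{nic}, which are inertial in the remote past.

The field equation is
\[
\Box\varphi(z)+a\int d\tau\,\delta^2(z-z(\tau))\,\varphi(z)=0 .
\]
The retarded Green function equals $1/2$ inside the light cone. Hence $\varphi(z)=\varphi_0(z)-\chi(\tau_z)$, where $\varphi_0$ is the free incoming field, $\tau_z$ is the retarded proper time of $z$, and $\dot\chi=b\,\varphi(z(\tau))$. On the worldline this gives $\dot\chi+b\chi=b\varphi_0$, so
\begin{equation}
\varphi(z)=\varphi_0(z)-(\R\varphi_0)(\tau_z),\qquad
(\R f)(\tau)=b\int_0^\infty ds\,e^{-bs}f(\tau-s),
\label{phi}
\end{equation}
with $\varphi_0$ restricted to the worldline in the second term. Inserting plane waves for $\varphi_0$ gives the in modes of Ref.~\cite{nic}. The state is the vacuum of $\varphi_0$. For trajectories that are not inertial in the remote past, Eq.~(\ref{phi}) is taken as the definition of the field.

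\section{The radiation}\label{radiation}

The nonzero components of the renormalized canonical stress tensor are $\langle T_{uu}\rangle$ on the right of the mirror and $\langle T_{vv}\rangle$ on the left. They depend only on the emission time. We use the rest frame fluxes
\[
F_R(\tau)=\dot u^2\langle T_{uu}\rangle_{ren},\qquad
F_L(\tau)=\dot v^2\langle T_{vv}\rangle_{ren}.
\]
To each chord joining $\tau'=\tau-s$ to $\tau$, with $s>0$, we attach
\[
P=\frac{\dot v(\tau)}{v(\tau)-v(\tau')},\qquad
Q=\frac{\dot u(\tau)}{u(\tau)-u(\tau')},\qquad Y=P-Q,\qquad Z=P+Q .
\]
We write $\E[f]=b\int_0^\infty ds\,e^{-bs}f(\tau,\tau-s)$ for the average over chords, and define
\begin{equation}
A=\E[Y],\qquad H=\E[Z-2/s],\qquad
\bar H(\tau)=2b\int_0^\infty dr\,e^{-2br}H(\tau-r).
\label{AH}
\end{equation}
In terms of the acceleration, $Q=1/X_+$ and $P=1/X_-$, where
\begin{equation}
X_\pm(s)=\int_0^s dr\,\exp\Big(\pm\int_{\tau-r}^{\tau}\alpha\Big).
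\label{X}
\end{equation}
If $|\alpha|\le M$, comparison with $\alpha=\pm M$ gives
\begin{equation}
\frac1s-\frac M2\le P,\,Q\le\frac1s+M ,
\label{bounds}
\end{equation}
so the integrands in Eq.~(\ref{AH}) are bounded.

\begin{theorem}\label{Tflux}
The fluxes are
\begin{equation}
F_{R,L}=-\frac a{8\pi}\Big[H-\bar H\pm(\alpha-A)\Big],
\label{flux}
\end{equation}
with the upper sign for $R$. The quantity $A(\tau)$ is an average of the accelerations before $\tau$ with a positive normalized weight.
\end{theorem}

\begin{proof}
Suppose first that $\dot\alpha$ is continuous and bounded in the past. We describe the scattering in proper time, as in Ref.~\cite{notes}. The incoming currents $j_u=\dot u\,\partial_u\varphi_0$ and $j_v=\dot v\,\partial_v\varphi_0$ on the worldline are uncorrelated, and
\begin{gather*}
\langle j_u(\tau)j_u(\tau')\rangle=-\frac1{4\pi}\Big[\frac1{(\tau-\tau'-i0)^2}+K_u(\tau,\tau')\Big],\\
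K_u=\frac{\dot u(\tau)\dot u(\tau')}{(u(\tau)-u(\tau'))^2}-\frac1{(\tau-\tau')^2},
\end{gather*}
and likewise for $v$. The kernels $K_{u,v}$ are symmetric, continuous and bounded in the past. By Eq.~(\ref{phi}), the outgoing current on the right is $(1-\R)j_u-\R j_v$. At frequency $\omega$ the operator $\R$ multiplies by $b/(b-i\omega)$, so $|1-\R|^2+|\R|^2=1$, and the singular part of the correlator is unchanged. Subtracting the free correlator and taking the coincidence limit, we find
\[
4\pi F_R=\big[(\R\otimes1+1\otimes\R)K_u-(\R\otimes\R)(K_u+K_v)\big](\tau,\tau).
\]
Split the double integral according to which of its two times is later. This gives
\begin{equation}
F_R=\frac b{2\pi}(h_u-\bar h),\qquad
\bar h(\tau)=b\int_0^\infty dr\,e^{-2br}(h_u+h_v)(\tau-r),
\label{hform}
\end{equation}
where $h_{u,v}=\E[K_{u,v}]/b$. For $F_L$, exchange $u$ and $v$. Now $K_u=-\partial_s(Q-1/s)$ and $K_v=-\partial_s(P-1/s)$ at fixed $\tau$, while $Q-1/s\to-\alpha/2$ and $P-1/s\to\alpha/2$ as $s\to0$. Integration by parts yields
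\[
h_u=-\tfrac12(H+\alpha-A),\qquad h_v=-\tfrac12(H-\alpha+A),
\]
and Eq.~(\ref{flux}) follows. Its right side is continuous under uniformly bounded, almost everywhere convergent approximations of $\alpha$. The formula therefore extends to all our trajectories.

Let $\sigma^2(\tau,\tau')=(u(\tau)-u(\tau'))(v(\tau)-v(\tau'))$. At fixed $\tau'$, direct differentiation gives $\partial_\tau\sigma^2=Z\sigma^2>0$ and $\partial_\tau(\sigma^2Y)=\alpha\,\partial_\tau\sigma^2$. Hence
\begin{equation}
Y=\int_{\tau'}^{\tau}dx\,\alpha(x)\,\frac{\partial_x\sigma^2(x,\tau')}{\sigma^2(\tau,\tau')},
\qquad \partial_\tau Y=Z(\alpha-Y).
\label{Y}
\end{equation}
Thus each $Y$ is an average of past accelerations, and so is $A$.
\end{proof}

Geometrically, $Y$ is the acceleration of the hyperbola that is tangent to the worldline at $\tau$ and passes through $z(\tau')$. It is the Lorentzian analogue of the tangent-point curvature used for knots \cite{gonzalez}.

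From now on we put $g=\alpha-A$. Equation~(\ref{flux}) can be written
\begin{equation}
F_L-F_R=\frac a{4\pi}\,g,\qquad
-4\pi(F_R+F_L)=\frac{d\bar H}{d\tau}=2b(H-\bar H).
\label{force}
\end{equation}
The first quantity is the recoil force. It never exceeds $a/4\pi$ times the range of the accelerations up to $\tau$, however fast these vary. The second relation identifies $\bar H/4\pi$ with the mass shift of Ref.~\cite{mass}.

\section{Non-radiative motions and the late time flux}\label{silent}

If $\alpha$ is constant then $A=\alpha$ and $H=\bar H$, so there is no flux. Our main results are the following converse and its quantitative counterpart.

\begin{theorem}\label{Tsilent}
{\rm(a)} If $F_R=F_L$ for all $\tau<\tau_1$, then $\alpha$ is constant for $\tau<\tau_1$.

{\rm(b)} Assume condition (\ref{past}). If $F_R=F_L=0$ on some interval $(\tau_0,\tau_1)$, then $\alpha$ is constant on the whole half-line $(-\infty,\tau_1)$.
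\end{theorem}

\begin{theorem}\label{Ttail}
Let $\alpha$ be bounded on the real line and not constant, and assume condition (\ref{past}). If $F_R$ and $F_L$ are $O(e^{-b\tau})$ as $\tau\to\infty$, then $\alpha$ tends to a limit $\kappa$, and
\[
\limsup_{\tau\to\infty}\frac{|F_R|+|F_L|}{\eta(\tau)}>0,\qquad
\eta(\tau)=\begin{cases}\tau^{-2}e^{-b\tau},&\kappa=0,\\ e^{-(b+|\kappa|)\tau},&\kappa\ne0.\end{cases}
\]
\end{theorem}

The proofs use two lemmas, established in Appendices A and B.

\begin{lemma}\label{Lcont}
Let $\alpha$ be given for $\tau\le0$, with $|\alpha|\le M$. It has a unique locally bounded continuation with $g=0$ for $\tau>0$, and uniqueness also holds on every finite interval $(0,T)$. The continuation obeys $|\alpha|\le M$, and its fluxes are real analytic on $(0,\infty)$.
\end{lemma}

\begin{lemma}\label{Lrelax}
{\rm(i)} If $g=0$ for $\tau<\tau_1$, then $\alpha$ is constant there.

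{\rm(ii)} If $\alpha$ is bounded and $\int_0^\infty e^{b\tau}g^2d\tau<\infty$, there is a constant $\kappa$ such that
\begin{equation}
\int_0^\infty d\tau\,e^{2q\tau}(\alpha-\kappa)^2<\infty
\label{L2}
\end{equation}
holds with $q=b/2$.

{\rm(iii)} If in addition condition (\ref{past}) holds, then Eq.~(\ref{L2}) is valid for every $q\in(b/2,\,b/2+|\kappa|)$ for which $\int_0^\infty e^{2q\tau}g^2d\tau<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Ttail}]
By Eq.~(\ref{force}), $g=O(e^{-b\tau})$, so Lemma~\ref{Lrelax}(ii) provides $\kappa$. After a reflection and a boost we may assume that $\kappa\ge0$ and $\theta-\kappa\tau\to0$. At fixed $s$, the quantities $P$ and $Q$ then tend to
\[
P_0=\frac{\kappa}{1-e^{-\kappa s}},\qquad Q_0=\frac{\kappa}{e^{\kappa s}-1},
\]
both equal to $1/s$ if $\kappa=0$. By dominated convergence, $A\to\kappa$ and $H\to H_0=\E[P_0+Q_0-2/s]$. In particular $\alpha\to\kappa$.

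Suppose that both fluxes are $o(\eta)$. Integrating the second of Eqs.~(\ref{force}) from $\tau$ to infinity, we obtain
\begin{equation}
g=o(\eta),\qquad H-H_0=o(\eta).
\label{small}
\end{equation}
We show that this is impossible.

\medskip\noindent{\it Case $\kappa=0$.} Here $H_0=0$. Put
\[
\ell(\tau,\tau')=\ln\frac{\sigma^2}{s^2},\qquad
U(\tau)=b\int_{-\infty}^\tau d\tau'\,e^{b\tau'}\ell(\tau,\tau').
\]
Since $\partial_\tau\ell=Z-2/s$ and $\ell(\tau,\tau)=0$, we have $\dot U=e^{b\tau}H=o(\tau^{-2})$.

The squared chord $\sigma^2$ is the integral of $\cosh(\theta(x_1)-\theta(x_2))$ over $[\tau',\tau]^2$. Therefore $0\le\ell\le2\theta_*(\tau')^2$, where $\theta_*(\tau')=\sup_{x\ge\tau'}|\theta(x)|$. The function $e^{b\tau'}\theta_*^2$ is integrable. For $\tau'<0$ this is because $\theta_*$ grows at most linearly. For $\tau'>0$ it follows from $\theta_*\le\int_{\tau'}^\infty|\alpha|$, Eq.~(\ref{L2}) and Hardy's inequality
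\begin{equation}
\int_0^\infty d\tau\,e^{2q\tau}\Big(\int_\tau^\infty|f|\Big)^2\le\frac1{q^2}\int_0^\infty d\tau\,e^{2q\tau}f^2 .
\label{hardy}
\end{equation}
Moreover $\theta$ decays exponentially, so at fixed $\tau'$
\[
\ell=\ln\Big[1+\frac1s\int_{\tau'}^\tau(e^{\theta}-1)\Big]+\ln\Big[1+\frac1s\int_{\tau'}^\tau(e^{-\theta}-1)\Big]
=\frac2\tau\int_{\tau'}^\infty(\cosh\theta-1)+o(\tau^{-1}).
\]
Dominated convergence gives $U\to0$, and then $\dot U=o(\tau^{-2})$ gives $U=o(\tau^{-1})$. But by Fatou's lemma
\[
\liminf_{\tau\to\infty}\tau U\ge2\int_{-\infty}^\infty dx\,e^{bx}(\cosh\theta(x)-1)>0,
\]
since $\theta$ is not identically zero. This is a contradiction.

\medskip\noindent{\it Case $\kappa>0$.} Choose $q$ with
\begin{equation}
\max\{\kappa+\nu,\ (b+\kappa)/2\}<q<\kappa+b/2 .
\label{q}
\end{equation}
By Eq.~(\ref{small}) and Lemma~\ref{Lrelax}(iii), Eq.~(\ref{L2}) holds with this $q$. Let $\rho=e^{\theta-\kappa\tau}$. This function tends to $1$ and is not constant. The idea is that, as functionals of $\rho$, the quantity $\rho P$ is convex while $\rho Q$ is concave. Define $m(s)=P_0Q_0=\kappa^2/(4\sinh^2(\kappa s/2))$ and
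\[
I_\pm=\int_0^s dr\,e^{\pm\kappa(s-r)}[\rho(\tau)-\rho(\tau-r)],\qquad
\Xi=\int_0^s dr\,e^{-\kappa r}\rho(\tau-r).
\]
We have $P=\rho/\Xi$, $\ \rho-P_0\Xi=Q_0I_+$ and $\rho Q=e^{-\kappa\tau}/\int_{\tau'}^\tau e^{-\kappa x}\rho^{-1}dx$, where $\rho$ outside an integral means $\rho(\tau)$. These give the exact decompositions
\begin{equation}
\rho(P-P_0)=mI_++n_P,\qquad \rho(Q-Q_0)=-mI_--n_Q,
\label{split}
\end{equation}
with
\[
n_P=\frac{Q_0^2I_+^2}{\Xi},\qquad
n_Q=e^{-\kappa\tau}\left[\frac{\int_{\tau'}^\tau e^{-\kappa x}\rho\,dx}{\big(\int_{\tau'}^\tau e^{-\kappa x}dx\big)^2}
-\frac1{\int_{\tau'}^\tau e^{-\kappa x}\rho^{-1}dx}\right].
\]
By the Cauchy--Schwarz inequality the square bracket is non-negative. Its limit as $\tau\to\infty$ is strictly positive whenever $\rho$ is not constant on $[\tau',\infty)$, hence for all sufficiently early $\tau'$. Fatou's lemma gives
\begin{equation}
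\liminf_{\tau\to\infty}\E[n_Q]/\eta>0 .
\label{nQ}
\end{equation}

Equations (\ref{small}) say that $\E[P-P_0]$ and $-\E[Q-Q_0]$ both equal $(\alpha-\kappa)/2+o(\eta)$. Multiply by $\rho$, and use $\dot\rho=(\alpha-\kappa)\rho$ and Eq.~(\ref{split}). The functions $f_\pm=\dot\rho/2-\E[mI_\pm]$ then obey
\begin{equation}
f_+=\E[n_P]+o(\eta),\qquad f_-=\E[n_Q]+o(\eta).
\label{fpm}
\end{equation}
In Appendix C we prove the identity
\begin{equation}
\frac d{d\tau}\big[e^{\kappa\tau}(f_+-f_-)\big]=-2\kappa e^{\kappa\tau}f_-
\label{identity}
\end{equation}
and the estimates
\begin{equation}
f_+-f_-=O(e^{-q\tau}),\qquad \E[n_P]=O(e^{-2q\tau}).
\label{est}
\end{equation}
By Eqs.~(\ref{nQ}) and (\ref{fpm}), $f_-\ge c_0\eta$ at late times for some $c_0>0$. So $e^{\kappa\tau}(f_+-f_-)$ is eventually decreasing. It tends to zero because $q>\kappa$, and is therefore positive. Hence $f_+\ge f_-\ge c_0\eta$ at late times. On the other hand $2q>b+\kappa$, so Eqs.~(\ref{fpm}) and (\ref{est}) give $f_+=o(\eta)$. This is again a contradiction.
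\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsilent}]
Part (a) is Lemma~\ref{Lrelax}(i). For part (b), shift $\tau_0$ to zero. Since $g=0$ on $(0,\tau_1)$, the trajectory coincides there with the continuation of Lemma~\ref{Lcont}. Replace it by this continuation for all $\tau>0$; the fluxes before $\tau_1$ do not change. The new fluxes are analytic on $(0,\infty)$ and vanish on $(0,\tau_1)$, so they vanish for all $\tau>0$. By Theorem~\ref{Ttail} the acceleration of the continued trajectory is constant on the whole line.
\end{proof}

Both fluxes are needed in part (b). Lemma~\ref{Lcont} shows that $F_R=F_L$ can be arranged after any past. The same is true of $F_R=0$ for a short time (Appendix A).

We now show that the rates in Theorem~\ref{Ttail} are attained. Take a smooth trajectory that is inertial in the remote past and has $\alpha=\kappa$ for $\tau\ge0$. For $\tau'\ge0$ the kernels $K_{u,v}$ take their values on a hyperbola.

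If $\kappa=0$, work in the final rest frame. For fixed $\tau'<0$ we have $\tau^2K_{u,v}\to e^{\mp\theta(\tau')}-1$, and $\tau^2K_{u,v}$ is bounded for $\tau\ge1$, $\tau'<0$. Thus $h_{u,v}/\eta\to\int_{-\infty}^0e^{bx}(e^{\mp\theta}-1)dx$, and $\bar h/\eta$ tends to the sum of these two limits. Equation~(\ref{hform}) gives
\[
F_{R,L}=-\frac a{4\pi}\,\frac{e^{-b\tau}}{\tau^2}\left[\int_{-\infty}^0dx\,e^{bx}\big(e^{\pm\theta(x)}-1\big)+o(1)\right].
\]
The sum of the two fluxes is negative at late times, whatever the preceding non-uniform motion was.

If $\kappa\neq0$, then for $\tau'<0$ and $\tau\ge1$ the kernels differ from $m(s)-1/s^2$ by $O(e^{-|\kappa|\tau})$, uniformly in $\tau'$. So $h_u$ and $h_v$ approach a common constant with error $O(\eta)$. For $|\kappa|<b$ the same holds for $\bar h$, and $F_{R,L}=O(\eta)$.

Two points are left open. We do not claim that the exponent is optimal for $|\kappa|\ge b$. We also do not know whether Theorem~\ref{Tsilent}(b) holds for pasts in which the rapidity grows faster than condition (\ref{past}) allows.

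\section{A comparison with extended classical charges}\label{charges}

Ref.~\cite{nic} likens the mirror to a charge of size $a^{-1}$, with the perfect mirror in the role of the point charge. Our results mark a limit of this analogy. A rigid charge of finite size radiates only for a finite time after its acceleration has ended. A charged spherical shell even has non-trivial periodic motions that do not radiate at all \cite{schott}. In these motions the contributions of different retarded times cancel.

The mirror has neither property. By Eq.~(\ref{Y}), cancellation of the force alone requires the acceleration to equal an average of its own past values, which excludes sustained oscillations. The energy flux then retains a trace of any earlier departure from uniform acceleration, in the form of the positive remainders $\ell$ and $n_Q$. The perfect mirror, which falls silent at once, is thus a singular limit. For every finite $a$, under condition (\ref{past}), exact silence during any time interval requires a constant acceleration throughout the past.

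\section*{Appendix A}

We prove Lemma~\ref{Lcont}. Varying Eq.~(\ref{X}) gives $\delta A(\tau)=\int_0^\infty k(\tau,r)\,\delta\alpha(\tau-r)\,dr$, with
\[
k(\tau,r)=b\int_r^\infty ds\,e^{-bs}\sum_\pm\frac{X_\pm(s)-X_\pm(r)}{X_\pm(s)^2}.
\]
For $|\alpha|\le M$, Eq.~(\ref{bounds}) gives
\[
0\le k\le W(r)=2b\int_r^\infty ds\,e^{-bs}\Big(\frac1s+M\Big),
\]
and $W$ is integrable. Fix the past and $T>0$. The map $\alpha\mapsto A$ sends the set $|\alpha|\le M$ of $L^\infty(0,T)$ to itself, because $A$ is an average. It is a contraction in the norm $\sup e^{-p\tau}|\alpha|$ once $p$ is so large that $\int We^{-pr}dr<1$. This proves existence. The same estimate with a larger $M$ proves uniqueness among bounded functions. Since $A$ is continuous, the solution extends continuously to $[0,\infty)$.

For analyticity we use the scaling parameter method familiar from parabolic equations \cite{angenent}. Choose $u=v=\theta=0$ at $\tau=0$. For complex $\lambda$ near $1$ and complex $f\in C[0,T]$ near $\alpha$, set
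\[
\theta_f(\xi)=\lambda\int_0^\xi f,\qquad
u_f(\xi)=\lambda\int_0^\xi e^{-\theta_f},\qquad
v_f(\xi)=\lambda\int_0^\xi e^{\theta_f},
\]
and
\begin{align*}
\mathcal A(\lambda,f)(\xi)={}&b\lambda\int_0^\xi d\xi'\,e^{-b\lambda(\xi-\xi')}
\left[\frac{e^{\theta_f(\xi)}}{v_f(\xi)-v_f(\xi')}-\frac{e^{-\theta_f(\xi)}}{u_f(\xi)-u_f(\xi')}\right]\\
&+b\int_{-\infty}^0d\tau'\,e^{-b(\lambda\xi-\tau')}
\left[\frac{e^{\theta_f(\xi)}}{v_f(\xi)-v(\tau')}-\frac{e^{-\theta_f(\xi)}}{u_f(\xi)-u(\tau')}\right].
\end{align*}
For real $\lambda$ and $f(\xi)=\alpha(\lambda\xi)$, this is $A(\lambda\xi)$.

In a small neighbourhood of $(1,\alpha)$, the real parts of $\lambda e^{\pm\theta_f}$ have a positive lower bound. Let $d=\xi-\xi'$ in the first integral and $d=\xi-\tau'$ in the second. All denominators then have real part at least $\min(d,1)/C$. For $d\le1$, a denominator divided by its numerator equals $\lambda(\xi-\xi')+O(d^2)$ in the first integral, and $\lambda\xi-\tau'+O(d^2)$ in the second. The singular parts cancel, and both brackets are uniformly bounded. Hence $\mathcal A$ is a bounded map into $C[0,T]$. It is holomorphic for each $\xi$, and therefore holomorphic as a map into $C[0,T]$.

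Its derivative in $f$ at $(1,\alpha)$ is the Volterra operator with kernel $k$, so $1-D_f\mathcal A$ is invertible. By the analytic implicit function theorem, $f=\mathcal A(\lambda,f)$ has a locally unique solution $f_\lambda$, holomorphic in $\lambda$. For real $\lambda$ near $1$, the function $\xi\mapsto\alpha(\lambda\xi)$ is a solution close to $\alpha$, so it equals $f_\lambda$.

The value $H(\lambda T)$ is given by the same integrals at $\xi=T$, $f=f_\lambda$, with the two fractions added and with $2/(\lambda\xi-\lambda\xi')$, respectively $2/(\lambda\xi-\tau')$, subtracted. These integrands are also bounded, so $H(\lambda T)$ is analytic in $\lambda$. As $T$ is arbitrary, $H$ is analytic on $(0,\infty)$. So is $\bar H$, by its differential equation in (\ref{force}), and so are the fluxes. This proves the lemma.

Finally, the condition $F_R=0$ reads $\alpha=\bar H-2\E[Q-1/s]$. If the past is continued by $\alpha=0$, the right side is bounded by $4M$. The variations of $H$ and $\E[Q-1/s]$ have kernels bounded in modulus by $W$. On the ball $|\alpha|\le5M$ of $L^\infty(0,T)$, the Lipschitz constant of the right side therefore tends to zero with $T$. For small $T$ the ball is mapped to itself by a contraction, and a solution exists.

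\section*{Appendix B}

We prove Lemma~\ref{Lrelax}. By Eq.~(\ref{Y}), each $Y(\cdot,\tau')$ relaxes towards $\alpha$, which up to $g$ is the mean of the $Y$'s. We follow their variance, with a weight that removes the singularity of $Z$ at $s=0$.

Let $|\alpha|\le M$, $0<\epsilon<1/6$, $0<\delta\le1/(2M)$ and $w(s)=be^{-bs}\min(s/\delta,1)$. With all integrals taken over $s$, define
\[
y=\frac{\int wY}{\int w},\qquad V=\int w(Y-y)^2,\qquad D=\int wZ(Y-y)^2,\qquad J=\int wZ .
\]
By Eq.~(\ref{bounds}), $J=O(\ln(1/\delta))$ as $\delta\to0$, uniformly in $\tau$, and
\begin{equation}
Z\ge\frac3{2s}\ge3M\qquad(s<\delta).
\label{Zlow}
\end{equation}
We have $w(0)=0$, and $w'+bw$ equals $w/s$ for $s<\delta$ and zero for $s>\delta$. Since $wZ$ has an integrable bound, $y$ and $V$ are Lipschitz. Differentiating at fixed $\tau'$ and using $\int w(Y-y)=0$, we get
\begin{align}
\dot V&=-bV+\int_0^\delta\frac ws(Y-y)^2-2D+2(\alpha-y)\int wZ(Y-y),\label{Vdot}\\
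\dot y\int w&=\int_0^\delta\frac ws(Y-y)+J(\alpha-y)-\int wZ(Y-y).\label{ydot}
\end{align}
Next, $A-y=\int_0^\delta(be^{-bs}-w)(Y-y)$, and $be^{-bs}\le\delta wZ$ for $s<\delta$. The Cauchy--Schwarz inequality gives
\[
|\alpha-y|\le|g|+\delta\sqrt{bD},\qquad \int wZ|Y-y|\le\sqrt{JD}.
\]
Fix $\delta$ so small that $2\delta\sqrt{bJ}\le\epsilon/2$. The last term of Eq.~(\ref{Vdot}) is then at most $\epsilon D+Cg^2$. For $s<\delta$, Eq.~(\ref{Zlow}) gives $(2-2\epsilon)Z-1/s\ge Z\ge3M$. We conclude that
\begin{gather}
\dot V\le-bV-\epsilon D-(2-2\epsilon)\int w\min(Z,M)(Y-y)^2+Cg^2,\label{Vineq}\\
|\alpha-y|+|\dot y|\le C\big(\sqrt D+|g|\big).\label{yineq}
\end{gather}

(i) If $g=0$, then $e^{b\tau}V$ is non-increasing. It tends to zero as $\tau\to-\infty$, because $V\le4M^2$. So $V=D=0$, and by Eq.~(\ref{yineq}) $\alpha=y$ is constant.

(ii) Multiply Eq.~(\ref{Vineq}) by $e^{b\tau}$ and integrate. This gives $\int_0^\infty e^{b\tau}D\,d\tau<\infty$. By Eq.~(\ref{yineq}), $\alpha-y$ and $\dot y$ are square integrable with weight $e^{b\tau}$. Hence $y$ has a limit $\kappa$, and Eq.~(\ref{hardy}) applied to $\dot y$ gives Eq.~(\ref{L2}).

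(iii) We may assume $0<\kappa\le M$ and $\theta-\kappa\tau\to0$. Put $\tau_*=-2\kappa\tau/b$. Condition (\ref{past}) gives $v(0)-v(\tau_*)=o(e^{\kappa\tau})$. So for $\tau'\ge\tau_*$,
\[
Z\ge P\ge\frac{\dot v(\tau)}{v(\tau)-v(\tau_*)}\longrightarrow\kappa\qquad(\tau\to\infty).
\]
The chords with $\tau'<\tau_*$ have total weight at most $e^{-(b+2\kappa)\tau}$. Choose $\epsilon$ so that $b+(2-2\epsilon)(\kappa-\epsilon)\ge2q$. At late times Eq.~(\ref{Vineq}) implies
\[
\dot V\le-2qV-\epsilon D+Cg^2+Ce^{-(b+2\kappa)\tau}.
\]
Since $2q<b+2\kappa$, it follows that $\int_0^\infty e^{2q\tau}D\,d\tau<\infty$. The proof ends as in (ii).

\section*{Appendix C}

We first prove the estimates (\ref{est}). On the whole line,
\begin{equation}
|\rho(\tau)-1|\le Ce^{-q\tau}.
\label{rho}
\end{equation}
For $\tau\ge0$ this follows from Eq.~(\ref{L2}) and the Cauchy--Schwarz inequality. For $\tau<0$ it follows from condition (\ref{past}) and $q>\kappa+\nu$. Let $\tau\ge1$ from now on.

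For $s\ge1$, Eq.~(\ref{rho}) and $q>\kappa$ give $|I_+|\le Ce^{-q\tau}e^{qs}$ and $|I_-|\le Ce^{-q\tau}e^{qs}$. Also $m\le Ce^{-\kappa s}$, $Q_0\le Ce^{-\kappa s}$ and $\Xi\ge1/C$. Hence
\[
m|I_\pm|\le Ce^{-q\tau}e^{(q-\kappa)s},\qquad n_P\le Ce^{-2q\tau}e^{2(q-\kappa)s}.
\]
Both bounds are integrable against $e^{-bs}$, because $2(q-\kappa)<b$.

For $s\le1$, we have $m\le s^{-2}$, $Q_0\le s^{-1}$ and $\Xi\ge s/C$. Since $\rho$ is Lipschitz for $\tau\geq 0$, the products $mI_\pm$ are bounded. The difference $I_+-I_-$ contains the factor $2\sinh\kappa(s-r)=O(s)$, so $m|I_+-I_-|\le Ce^{-q\tau}$. Equation~(\ref{L2}) gives $|\rho(\tau)-\rho(\tau-r)|\le C\sqrt r\,e^{-q\tau}$ for $r\le1$. Thus $|I_+|\le Cs^{3/2}e^{-q\tau}$ and $n_P\le Ce^{-2q\tau}$. As $f_+-f_-=-\E[m(I_+-I_-)]$, Eqs.~(\ref{est}) follow.

To prove Eq.~(\ref{identity}), differentiate $I_\pm$ at fixed $s$ and integrate by parts in $r$:
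\[
(\partial_\tau\pm\kappa)I_\pm=\pm\frac{e^{\pm\kappa s}-1}{\kappa}\,\dot\rho(\tau)-\rho(\tau)+\rho(\tau-s).
\]
Subtract the two equations and use $e^{\kappa s}+e^{-\kappa s}-2=\kappa^2/m$. The result is
\[
\partial_\tau\big[m(I_+-I_-)\big]=\kappa\dot\rho-\kappa m(I_++I_-).
\]
The bounds above allow us to average this relation over $s$. We obtain
\[
\frac d{d\tau}(f_+-f_-)=-\kappa(f_++f_-),
\]
which is Eq.~(\ref{identity}).

\end{document}
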